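# Isometric copies of ℓ^∞ in the bounded cohomology of acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolli embedded his defect spaces isometrically in the second real bounded cohomology of a free product. We prove that $\ell^\infty$, and hence the defect space of every countable group, embeds isometrically in $H^2_b(G,E)$ for every acylindrically hyperbolic group $G$. The module $E$ may be any reflexive module, separable dual module or $L^1$-space in which the finite radical of $G$ fixes a non-zero vector. The main tool is a free subgroup of infinite rank from which bounded alternating cocycles extend to $G$ with no increase in norm.

## 1. Introduction

Scalars are real. A *Banach $G$-module* is a Banach space with a linear isometric $G$-action. Bounded cohomology carries the Gromov seminorm, and an *isometric embedding* is a linear map preserving seminorms. We write $EH^n_b$ for the kernel of the comparison map $H^n_b\to H^n$.

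### Previous results

Let $\mathcal D(A)$ be the space of bounded odd real functions on a group $A$, normed by the defect. The main theorem of Rolli [Ro] is an isometric embedding
$$\mathcal D(A)\oplus_\infty\mathcal D(B)\hookrightarrow H^2_b(A*B,\mathbb R).$$
It passes to groups that surject onto $A*B$, and it has a relative version for free groups [PR]. Under additional hypotheses on $A*B$, Rolli also showed that his split classes span an infinite-dimensional space for finite-dimensional and $\ell^p$ coefficients. He left the following questions open.

1. Does every non-elementary hyperbolic group have a finite index subgroup whose real $H^2_b$ contains $\mathcal D(\mathbb Z)$, or $\mathcal D(\mathbb Z)\oplus_\infty\mathcal D(\mathbb Z)$, isometrically?
2. Do the split classes span an infinite-dimensional subspace of $H^2_b(F_2,E)$ for every reflexive $E\ne0$?
3. Is the Gromov norm of the class of a homogeneous quasimorphism always half its defect?

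The strongest related results that I know are these.

- Bestvina, Bromberg and Fujiwara [BBF] proved that $\dim EH^2_b(G,E)=\infty$ when $G$ is acylindrically hyperbolic, $E$ is uniformly convex or superreflexive, and the maximal finite normal subgroup of $G$ fixes a non-zero vector.
- Hull and Osin [HO], and in higher degrees Frigerio, Pozzetti and Sisto [FPS], extended quasicocycles from hyperbolically embedded subgroups. These extensions may increase the defect.
- Isometric extension is known for vertex groups of graphs of groups with amenable edge groups [B+].
- Hyperbolically embedded subgroups are undistorted for stable commutator length [HO], and random homomorphisms between free groups preserve it [CW].

### New results

A bounded sequence $(u_m)$ is an *$\ell^1$-sequence* if there is $c>0$ with $\|\sum\alpha_mu_m\|\ge c\sum|\alpha_m|$ for all finitely supported $(\alpha_m)$. Call a Banach $G$-module $E$ **admissible** if there is a non-zero $\lambda\in E^{***}$ such that the convex hull of $G\lambda$ contains no $\ell^1$-sequence. In most examples $\lambda$ lies in $E^*$. Admissibility passes to subgroups of $G$.

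**Theorem A.** *Let $G$ be acylindrically hyperbolic, with maximal finite normal subgroup $K$. Let $E$ be a Banach $G$-module such that $E^K$ is admissible. Then there is an isometric embedding*
$$\ell^\infty\hookrightarrow EH^2_b(G,E).$$
*The hypothesis holds if $E^K\neq0$ and one of the following is true.*

- *(a) $E$ is reflexive or, more generally, $E^*$ contains no isomorphic copy of $\ell^1$.*
- *(b) $E$ has a bounded equivariant injection into $V^*$, where $V$ is a Banach $G$-module containing no isomorphic copy of $\ell^1$.*
- *(c) $E$ is an $L^1$-space, with any linear isometric action.*

*There is also an isometric embedding $\ell^\infty\hookrightarrow EH^3_b(G,\mathbb R)$.*

This strengthens the conclusion of [BBF] and weakens its hypothesis on $E$. Case (b) includes every separable dual module. It also includes the module $\ell^1_0(G)$ of summable functions with sum zero, which is listed as an open case in [BBF]. For real coefficients and countable $G$, the conclusion is best possible:

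**Corollary B.** *Let $G$ be acylindrically hyperbolic. Then $H^2_b(G,\mathbb R)$ contains isometric copies of $\mathcal D(A)\oplus_\infty\mathcal D(B)$ and of $H^2_b(\Lambda,\mathbb R)$, for all countable groups $A,B,\Lambda$. If $G$ is countable, a Banach space embeds isometrically in $H^2_b(G,\mathbb R)$ if and only if it embeds isometrically in $\ell^\infty$.*

This answers Question 1, without passing to a finite index subgroup. It applies, for example, to infinite hyperbolic groups with property (T), which do not virtually surject onto any non-trivial free product.

Theorem A is deduced from the next two theorems. The second of them answers Question 2.

**Theorem C.** *Let $G$ be acylindrically hyperbolic with no non-trivial finite normal subgroup. There is a free subgroup $H\le G$ of countably infinite rank with the following property. For every Banach $G$-module $E$ and every $n\ge2$, there is a linear map $\Theta$ from bounded alternating $E$-valued $n$-cocycles on $H$ to such cocycles on $G$, with*
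$$(\Theta\omega)|_H=\omega,\qquad \|\Theta\omega\|_\infty=\|\omega\|_\infty,\qquad[\Theta\omega]\in EH^n_b(G,E).$$
*For $n\geq 3$ it induces an isometric right inverse of the restriction $H^n_b(G,E)\to H^n_b(H,E)$.*

**Theorem D.** *Let $\Gamma=A*B$, where $A$ has an element of infinite order and $B\ne1$. Let $E$ be an admissible Banach $\Gamma$-module. There is a linear map $x\mapsto f_x$ from $\ell^\infty$ to the split quasicocycles such that*
$$\|x\|_\infty\le\|[\delta f_x]\|\le3\|x\|_\infty .$$

Section 7 answers Question 3 affirmatively and shows that the inclusion $H\le G$ in Theorem C preserves stable commutator length. Section 8 shows that several natural weakenings of (a)–(c) fail.

## 2. Conventions and quoted results

Unless stated otherwise, an $n$-cochain is an equivariant map $G^{n+1}\to E$. Alternating cochains compute ordinary cohomology, bounded cohomology and the Gromov seminorm [FPS, §1].

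A map $f:G\to E$ corresponds to the 1-cochain $f(y,z)=y\,f(y^{-1}z)$. Its defect is $D(f)=\|\delta f\|_\infty$. When this is finite, $\|[\delta f]\|$ is the infimum of $D(f+\beta)$ over all bounded $\beta:G\to E$.

We use the following facts.

**(F1)** An acylindrically hyperbolic group $G$ has a maximal finite normal subgroup $K$. The quotient $G/K$ is acylindrically hyperbolic with no non-trivial finite normal subgroup. If $K=1$, then $G$ has a hyperbolically embedded free subgroup of rank three. See [Os, Theorem 1.2], [DGO, Theorem 6.14] and [Hu, Lemma 5.10].

**(F2)** Let $F$ be hyperbolically embedded in $(G,X)$. There is a finite set $\Phi\subset F$ with the following property. Suppose one side of a geodesic quadrilateral in the Cayley graph $\mathrm{Cay}(G,X\sqcup(F\setminus\{1\}))$ is an edge labelled by $f\in F$. If no other $F$-labelled edge of the quadrilateral lies in the same left coset of $F$, then $f\in\Phi$. This is [HO, Lemma 2.4], together with local finiteness of the relative metric.

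**(F3)** The space $H^3_b(F_2,\mathbb R)$ contains a class of positive seminorm [So]; see also [FPS, Corollary 3].

**(F4)** The homogenization $\hat f$ of a quasimorphism satisfies $D(\hat f)\le2D(f)$. For $g\in[G,G]$ we have $\mathrm{scl}_G(g)=\sup|\psi(g)|/(2D(\psi))$, where $\psi$ ranges over homogeneous quasimorphisms with $D(\psi)>0$ [Ba].

Throughout, fix a map $\sigma:\mathbb N\to\mathbb N$ that takes every value infinitely often.

## 3. Projections to a free subgroup

Let $H\le G$, let $Z$ be a metric space with an isometric $H$-action, and let $p:G\to Z$ be $H$-equivariant. Each coset $c=gH$ defines a pseudometric on $G$ by
$$d_c(x,y)=d_Z\big(p(g^{-1}x),p(g^{-1}y)\big).$$
We write $\operatorname{diam}_c$ for the corresponding diameter.

Fix $\theta>0$ and a triple $x,y,z\in G$. Consider the three numbers $d_c(x,y)$, $d_c(y,z)$, $d_c(x,z)$. Call $c$ *active* for the triple if all three are positive and at least one exceeds $\theta$. Call $c$ *central* if all three exceed $\theta$.

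**Definition.** The map $p$ is a *$(\theta,N)$-projection* if the following hold.

- **(P1)** For all $x,y$, only finitely many $c$ satisfy $d_c(x,y)>\theta$.
- **(P2)** Every triple has at most $N$ active cosets. If it has a central coset, this is its only active coset.
- **(P3)** For $c\ne c'$ we can write $G=U\cup U'$ with $\operatorname{diam}_cU\le\theta$ and $\operatorname{diam}_{c'}U'\le\theta$.
- **(P4)** $\operatorname{diam}_cH\le\theta$ for all $c\ne H$.

**Proposition 3.1.** *Let $G$ be as in Theorem C and let $\theta>0$. There are a free subgroup $H\le G$ of countably infinite rank, with Cayley tree $T$, and a $(\theta,9)$-projection $p:G\to T$ such that $p(h)=h$ for $h\in H$.*

Here $T$ is a metric tree with edges of length one, and $p$ may take values inside edges. We construct $p$ in two steps, both of which use the next lemma.

### 3.1 Coning off

Suppose we are given:

- subsets $X,Y\subset G$ with $1\in Y=HY$;
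- a metric $H$-space $Z$ in which no non-trivial element of $H$ preserves a non-empty bounded set;
- an $H$-equivariant map $\tau:Y\to Z$.

For $c=gH$ put $Y_c=gY$, and put $\rho_c(u,v)=d_Z(\tau(g^{-1}u),\tau(g^{-1}v))$ for $u,v\in Y_c$.

Form a graph $\widehat G$ with vertex set $G\sqcup G/H$. Join $g$ to $gs$ by an edge of length $1$ for each $s\in X$. Join $c$ to each point of $Y_c$ by an edge of length $1/2$. Assume that $\widehat G$ is connected. For $x\in G$, let $\pi_c(x)\subset Y_c$ be the set of neighbours of $c$ that lie on geodesics from $c$ to $x$.

**Lemma 3.2.** *Suppose that $\varepsilon>0$ satisfies the following condition.*

> **(B)** *If some geodesic between $x,y\in G$ avoids $c$, then $\rho_c(u,v)\le\varepsilon$ for all $u\in\pi_c(x)$ and $v\in\pi_c(y)$.*

*Then $\tau$ extends to a $(3\varepsilon,3)$-projection $p:G\to Z$. Moreover $d_c(x,xs)\le\varepsilon$ for all $c$, all $x\in G$ and all $s\in X$.*

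The cancellation argument for (P2) below is modelled on [HO, §3] and [FPS].

*Proof.* The group $H$ acts freely on the set of non-empty bounded subsets of $Z$. Hence we can choose a point $\mathrm{sel}(S)\in S$ in each such subset, equivariantly. By (B) with $x=y$, the set $\tau(\pi_H(x))$ is bounded. Put
$$p(x)=\mathrm{sel}\big(\tau(\pi_H(x))\big).$$
This map is equivariant and extends $\tau$. Since $\pi_{gH}(x)=g\pi_H(g^{-1}x)$, we have:

1. If some geodesic from $x$ to $y$ avoids $c$, then $d_c(x,y)\le\varepsilon$.
2. If $\pi_c(x)=\pi_c(y)$, then $d_c(x,y)=0$.

Statement 1 gives (P1). Distinct elements of $G$ are at distance at least $1$, so every path of length one between them is a geodesic. Statement 1 therefore gives $d_c(x,xs)\le\varepsilon$, and also $\operatorname{diam}_cY_{c'}\le\varepsilon$ for $c'\ne c$. The latter implies (P4).

For (P3), let $U=\{x\in G:d_{\widehat G}(x,c')\le d_{\widehat G}(x,c)\}$, and define $U'$ symmetrically. A geodesic from $x\in U$ to $c'$ avoids $c$. So $x$ is within $d_c$-distance $\varepsilon$ of a point of $Y_{c'}$, and $\operatorname{diam}_cU\le3\varepsilon$. The same argument applies to $U'$.

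For (P2), fix $x,y,z$. Let $C_x$ be the set of cosets that lie on every geodesic from $x$ to $y$ and on every geodesic from $x$ to $z$. It is finite and linearly ordered by distance from $x$. Define $C_y$ and $C_z$ similarly. If $c$ is active, the triangle inequality shows that at least two of its three numbers exceed $\varepsilon$. By statement 1, $c\in C_x\cup C_y\cup C_z$.

Suppose that $c,c'\in C_x$ and that $c'$ is farther from $x$. Every geodesic from $c$ to $y$ extends to a geodesic from $x$ to $y$, so it passes through $c'$. Thus $\pi_c(y)$ is exactly the set of neighbours of $c$ on geodesics from $c$ to $c'$. The same holds for $\pi_c(z)$. By statement 2, $d_c(y,z)=0$, so $c$ is not active.

Hence only the last element of each of $C_x,C_y,C_z$ can be active. A central coset is active and belongs to all three sets. It is therefore the last element of each, and no other coset is active. ∎

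### 3.2 From $G$ to a free group of rank three

By (F1), choose a free subgroup $F=\langle a,b,t\rangle$ of rank three that is hyperbolically embedded in $(G,X)$ for some $X$. Apply §3.1 to $F\le G$, with $Y=F$, with $Z=F$ in its word metric, and with $\tau=\mathrm{id}$. Bounded subsets of $F$ are finite and $F$ is torsion-free, so the assumption on $Z$ holds.

Geodesics of $\widehat G$ between group elements correspond to geodesics of the Cayley graph in (F2). A passage through the vertex $c$ corresponds to an $F$-labelled edge in the coset $c$.

Take $x,y,u,v$ as in (B), with $u\ne v$. Geodesics from $u$ to $x$ and from $y$ to $v$ avoid $c$. Together with the given geodesic from $x$ to $y$ and the $F$-labelled edge from $v$ to $u$, they form a quadrilateral as in (F2). So $v^{-1}u\in\Phi$, and (B) holds with some constant $R\ge1$.

Lemma 3.2 now gives a $(3R,3)$-projection $p_1:G\to F$ that is the identity on $F$.

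### 3.3 From $F$ to a free group of infinite rank

Fix an integer $L\ge2$. For $i\ge0$ put
$$w_i=a^{iL+1}b\,a^{iL+2}b\cdots a^{iL+L}b,\qquad h_i=t^iw_it^{-i},$$
and let $H=\langle h_0,h_1,\dots\rangle$.

Let $\Sigma$ be a ray of $t$-labelled edges, with a loop spelling $w_i$ attached at its $i$-th vertex. This labelled graph is folded in the sense of Stallings [St]. Hence the $h_i$ are a free basis of $H$. Moreover, the universal cover of $\Sigma$ is an $H$-invariant subtree $Y\ni1$ of the Cayley tree of $F$, with $H\backslash Y=\Sigma$. We identify subtrees with their vertex sets when convenient.

Map $\Sigma$ onto a rose with petals of length one by collapsing all $a$-edges and $t$-edges and giving each $b$-edge length $1/L$. This map lifts to an equivariant map $\tau:Y\to T$, where $T$ is the Cayley tree of $H$, with $\tau(h)=h$ for $h\in H$. Non-trivial elements of $H$ have unbounded orbits in $T$. So we are in the setting of §3.1 for $H\le F$, with $X=\{a,b,t\}$ and $Z=T$.

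**Lemma 3.3.** *Condition (B) holds with $\varepsilon=18/L$.*

*Proof.* We first show that
$$\rho_c(u,v)\le 2/L\qquad\text{whenever }u,v\in Y_c\cap Y_{c'}\text{ and }c\ne c'.\tag{1}$$

A reduced path in $\Sigma$ with three $b$-edges contains a subpath labelled $(ba^kb)^{\pm1}$. To see this, consider the maximal subpath inside a loop that contains the middle $b$-edge. If it contained no other $b$-edge, it would be preceded and followed by $t$-edges. It would then go around the whole loop, which has $L\ge2$ $b$-edges, a contradiction.

The exponents of $a$ in the words $w_i$ are all distinct. So a word $ba^kb$ can be read from at most one vertex of $\Sigma$. If a segment with this label starts at $y$ and lies in $Y\cap gY$, then $y$ and $g^{-1}y$ have the same image in $\Sigma$, and so $g\in H$. For $g\notin H$, a segment of $Y\cap gY$ therefore has at most two $b$-edges. This proves (1).

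Now fix $c$, and let $q$ be the nearest-point projection of the Cayley tree of $F$ onto $Y_c$. Consider a geodesic of $\widehat F$ from $x$ to $y$ that avoids $c$. It is a sequence of steps $w\to w'$ of length one, each along a tree edge or through a vertex $c'\ne c$.

If $q(w)\ne q(w')$, the tree segment $[w,w']$ meets $Y_c$ in $[q(w),q(w')]$. So either the step is an edge of $Y_c$, or $q(w),q(w')\in Y_c\cap Y_{c'}$. In both cases $\rho_c(q(w),q(w'))\le2/L$, and $w,w'$ are within distance $3/2$ of $c$ in $\widehat F$.

All such steps thus lie in a subgeodesic of length at most $3$. Hence $\rho_c(q(x),q(y))\le6/L$.

A geodesic from $x$ to $u\in\pi_c(x)$ also avoids $c$, so $\rho_c(q(x),u)\le6/L$. Likewise $\rho_c(q(y),v)\le6/L$ for $v\in\pi_c(y)$. Adding the three bounds proves the lemma. ∎

Lemma 3.2 gives a $(3\varepsilon,3)$-projection $p_2:F\to T$. It is the identity on $H$ and is $\varepsilon$-Lipschitz for the word metric of $F$.

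### 3.4 Proof of Proposition 3.1

Choose $L$ so large that $3R\varepsilon\le\theta$, and put $p=p_2\circ p_1$. We use superscripts for the pseudometrics defined by $p_1$ and $p_2$.

Let $C=gF$, and let $c=gfH\subset C$ with $f\in F$. Writing $\bar x=p_1(g^{-1}x)$, we have
$$d_c(x,y)=d^{(2)}_{fH}(\bar x,\bar y)\le\varepsilon\, d^{(1)}_C(x,y).\tag{2}$$
So $d_c(x,y)>\theta$ implies both $d^{(1)}_C(x,y)>3R$ and $d^{(2)}_{fH}(\bar x,\bar y)>3\varepsilon$. This gives (P1).

By (2), if $c$ is active for $(x,y,z)$, then $C$ is active for $(x,y,z)$ with respect to $p_1$, and $fH$ is active for $(\bar x,\bar y,\bar z)$ with respect to $p_2$. The same holds with "central" in place of "active". This gives (P2) with $N=3\cdot3$.

For (P3), use (2) and the corresponding property of $p_1$ when $c,c'$ lie in different cosets of $F$, and that of $p_2$ when they lie in the same coset. For (P4), use $p_1$ when $c\not\subset F$ and $p_2$ when $c\subset F$. ∎

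## 4. Proof of Theorem C

Apply Proposition 3.1 with $\theta=1/600$.

To each $z\in T$ we attach a probability measure $\nu_z$ on $H$. If $z$ lies on the edge $[u,v]$ at distance $s$ from $u$, put
$$\nu_z=(1-\chi(s))\,\delta_u+\chi(s)\,\delta_v,\qquad\chi(s)=\min\{1,\max\{0,3s-1\}\}.$$
This is well defined because $\chi(1-s)=1-\chi(s)$. The map $z\mapsto\nu_z$ is equivariant and $6$-Lipschitz for the $\ell^1$-norm. It is constant on the ball of radius $1/3$ about each vertex. Consequently, the measures attached to a set of diameter less than $1/3$ are all supported on the two ends of a single edge.

Let $\omega$ be an alternating $n$-cochain on $H$, not necessarily bounded. Assume either that $n\ge2$, or that $n=1$ and $\omega$ vanishes on pairs of adjacent vertices of $T$. Extend $\omega$ multilinearly to finitely supported measures, and define
$$\Theta\omega(x_0,\dots,x_n)=\sum_{c\in G/H}\omega_c,\qquad \omega_{gH}=g\cdot\omega\big(\nu_{p(g^{-1}x_0)},\dots,\nu_{p(g^{-1}x_n)}\big).$$
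Each term is independent of the representative $g$.

If $\operatorname{diam}_c\{x_0,\dots,x_n\}\le\theta$, all the measures are supported on one edge, so $\omega_c=0$. By (P1) the sum is therefore finite, and by (P4) we have $(\Theta\omega)|_H=\omega$. The cochain $\Theta\omega$ is alternating and $G$-equivariant. Since the $\nu_z$ have total mass one, $\delta\Theta\omega=\Theta\delta\omega$ term by term.

**The norm.** Let $n\ge2$ and $\|\omega\|_\infty\le1$, and fix $x_0,\dots,x_n$. We make two observations.

(i) *If $\omega_c\ne0$, then $c$ is active for some triple among the $x_i$.* Indeed, some $d_c(x_i,x_j)$ exceeds $\theta$, and by alternation $d_c(x_i,x_j)>0$ for all $i\ne j$. In particular, at most $9\binom{n+1}3$ terms are non-zero.

(ii) *If $k+1$ of the entries $x_i$ have $d_c$-diameter at most $\theta$, then $\|\omega_c\|\le(6\theta)^k=100^{-k}$.* Indeed, by alternation we may subtract one of the corresponding measures from the other $k$.

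Suppose first that some $c$ satisfies $d_c(x_i,x_j)>\theta$ for all $i\ne j$. Then $c$ is central for every triple. By (i) and (P2), all other terms vanish, so the sum has norm at most $1$.

Otherwise, every term has norm at most $1/100$ by (ii). By (P3), for all cosets $c$ with at most one exception, at least half of the $n+1$ entries form a set of $d_c$-diameter at most $\theta$. For these cosets (ii) applies with $k=\lfloor n/2\rfloor$. Hence
$$\|\Theta\omega(x_0,\dots,x_n)\|\le\frac1{100}+\kappa_n,\qquad\kappa_n=9\binom{n+1}3100^{-\lfloor n/2\rfloor}.$$
We have $\kappa_2=0.09$, $\kappa_3=0.36$ and $\kappa_{n+2}\le\kappa_n/10$. So the bound is less than $1$.

Since $\Theta\omega$ extends $\omega$, we conclude that $\|\Theta\omega\|_\infty=\|\omega\|_\infty$ for every bounded alternating cochain of degree $n\ge2$.

**Exactness.** Let $\omega$ be an alternating cocycle of degree $n\ge2$. Since $H$ is free, $\omega=\delta\eta$ for an alternating cochain $\eta$, possibly unbounded. If $n=2$, subtract from $\eta$ the 1-cocycle with the same values on the free basis, so that $\eta$ vanishes on adjacent vertices. In all cases $\Theta\eta$ is then defined, and $\Theta\omega=\delta\Theta\eta$. Thus $[\Theta\omega]\in EH^n_b(G,E)$.

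Finally, for $n\ge3$ the map $\Theta$ preserves boundedness in degree $n-1$, so it descends to $H^n_b$. The induced map is a right inverse of restriction. Neither map increases the seminorm, so the induced map is isometric. ∎

## 5. Proof of Theorem D

Let $f_A:A\to E$ be bounded, with $f_A(g^{-1})=-g^{-1}f_A(g)$. The split quasicocycle $f=f_A*0$ is defined on normal forms by
$$f(a_1b_1\cdots a_nb_n)=\sum_{i=1}^n a_1b_1\cdots a_{i-1}b_{i-1}\,f_A(a_i).$$
It satisfies $D(f)=D(f_A)\le3\|f_A\|_\infty$ [Ro, §2]. Following Rolli, we prescribe $f_A$ along words with distinct exponents. The new ingredient is the lower bound for the seminorm.

Fix $a\in A$ of infinite order and $b\in B\setminus\{1\}$. Choose pairwise distinct positive integers $k(m,i)$, for $m\ge1$ and $1\le i\le m$. Put
$$g_{m,0}=1,\qquad g_{m,i}=g_{m,i-1}\,b\,a^{k(m,i)},\qquad P_m=\frac1m\sum_{i=0}^{m-1}g_{m,i}.$$
We regard $P_m$ as an operator on $E$.

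**Step 1: almost cancelling functionals.** There are pairwise disjoint finite sets of integers $J_r\subset[r,\infty)$, for $r\ge1$, and functionals $\lambda_m\in E^*$ such that
$$\sum_{m\in J_r}\|\lambda_m\|=1,\qquad\Big\|\sum_{m\in J_r}P_m^*\lambda_m\Big\|\le\frac1r.\tag{3}$$

Choose these inductively. If the choice fails at some stage, there are $N$ and $c>0$ such that, for every finite $J\subset[N,\infty)$, the operator
$$S_J:\ell^1(J,E^*)\to E^*,\qquad(\xi_m)\mapsto\sum_{m\in J} P_m^*\xi_m$$
satisfies $\|S_J\xi\|\ge c\|\xi\|$. Its second adjoint $\ell^1(J,E^{***})\to E^{***}$ satisfies the same inequality.

Let $\lambda\in E^{***}$ witness admissibility, and apply this inequality to the vectors $(\alpha_m\lambda)_{m\in J}$. It shows that $(P_m^{***}\lambda)_{m\ge N}$ is an $\ell^1$-sequence. This sequence lies in the convex hull of $\Gamma\lambda$, a contradiction.

**Step 2: the quasicocycles.** Choose $e_m$ in the unit ball of $E$ with $\sum_{m\in J_r}\lambda_m(e_m)\ge1-1/r$ for all $r$. Given $x\in\ell^\infty$, put $v_m=x_{\sigma(r)}e_m$ for $m\in J_r$, and put $v_m=0$ if $m$ lies in no $J_r$. Define
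$$f_A(a^{k(m,i)})=(g_{m,i-1}b)^{-1}v_m.$$
Define $f_A$ on the inverses of these elements by $f_A(g^{-1})=-g^{-1}f_A(g)$, and let it vanish elsewhere. Then $f_x=f_A*0$ depends linearly on $x$, and
$$D(f_x)\le3\|x\|_\infty,\qquad f_x(g_{m,m})=m\,v_m.$$

**Step 3: the lower bound.** Let $\phi=f_x+\beta$ with $\beta$ bounded, and put $D=D(\phi)$. We must show that $D\ge\|x\|_\infty$.

The map $\phi$ is bounded on $\langle a\rangle$. For all $g\in\Gamma$ and $s,s'\in\mathbb Z$, two applications of the defect inequality give
$$\|\phi(a^s,ga^{s'})-\phi(g)\|\le2D+2\sup_k\|\phi(a^k)\|.$$
So there is a constant $C$ such that, for all $m,s,s'$,
$$\|\phi(a^s,ba^{s'})\|\le C,\qquad\|\phi(a^s,g_{m,m}a^{s'})-mv_m\|\le C.$$

Given integers $s_0,\dots,s_m$, apply the defect inequality $m-1$ times along the points $g_{m,i}a^{s_i}$, $0\le i\le m$. This gives
$$\Big\|mv_m-\sum_{i=1}^m g_{m,i-1}\,\phi\big(a^{s_{i-1}},ba^{k(m,i)+s_i}\big)\Big\|\le(m-1)D+C.\tag{4}$$

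For $M\ge1$ put
$$\zeta_M=\frac1{M^2}\sum_{s,s'=1}^M\phi(a^s,ba^{s'}),$$
so that $\|\zeta_M\|\le C$. Average (4) over $(s_0,\dots,s_m)\in\{1,\dots,M\}^{m+1}$. The average of the $i$-th summand differs from $g_{m,i-1}\zeta_M$ by at most $2Ck(m,i)/M$. Dividing by $m$, we obtain
$$\limsup_{M\to\infty}\|v_m-P_m\zeta_M\|\le D+\frac Cm.\tag{5}$$

The vector $\zeta_M$ does not depend on $m$. Hence (3) gives
$$\Big(1-\frac1r\Big)|x_{\sigma(r)}|\le\Big|\sum_{m\in J_r}\lambda_m(v_m)\Big|\le\sum_{m\in J_r}\|\lambda_m\|\,\|v_m-P_m\zeta_M\|+\frac Cr.$$
Letting $M\to\infty$ and using (5), we get $(1-1/r)|x_{\sigma(r)}|\le D+2C/r$. For each $j$, let $r\to\infty$ within $\sigma^{-1}(j)$. This yields $|x_j|\le D$. ∎

## 6. Proofs of Theorem A and Corollary B

### 6.1 The embeddings

Pullback from $E^K$-valued cochains on $G/K$ to $E$-valued cochains on $G$ has a left inverse, given by averaging over $K$ in each variable. Both are chain maps of norm at most one. So pullback embeds $EH^n_b(G/K,E^K)$ isometrically in $EH^n_b(G,E)$. By (F1), we may assume that $K=1$.

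Let either $n=2$ with $E$ admissible, or $n=3$ with $E=\mathbb R$. Take $H$ from Theorem C. Partition its basis into pairs, so that $H=H_1*H_2*\cdots$ with $H_j\cong F_2$.

By Theorem D or (F3), each $H^n_b(H_j,E)$ has a class of positive seminorm. Rescaling an almost optimal alternating representative gives a cocycle $\omega_j$ on $H_j$ with
$$\|\omega_j\|_\infty=1,\qquad\|[\omega_j]\|\ge1-1/j.$$

We combine these by the usual construction for free products [Ro, B+]. The cosets $gH_j$ span pairwise edge-disjoint subtrees of $T$. Let $q_j:H\to H_j$ be the nearest-point projection. For $x\in\ell^\infty$ put
$$\omega_x(y_0,\dots,y_n)=\sum_j x_{\sigma(j)}\sum_{gH_j\in H/H_j}g\cdot\omega_j\big(q_j(g^{-1}y_0),\dots,q_j(g^{-1}y_n)\big).$$

At most one term is non-zero. Indeed, a non-zero term requires $y_0,y_1,y_2$ to have distinct projections to the corresponding subtree $S$. Any other subtree $S'$ of the family projects to a single point of $S$. At least two of $y_0,y_1,y_2$ project elsewhere in $S$, and these two have the same projection to $S'$. So the term of $S'$ vanishes.

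Each term satisfies the cocycle identity. Hence $\omega_x$ is an alternating cocycle on $H$, with $\|\omega_x\|_\infty\le\|x\|_\infty$ and $\omega_x|_{H_j}=x_{\sigma(j)}\omega_j$. Restriction does not increase the seminorm, so Theorem C gives
$$\|x\|_\infty\ge\|\Theta\omega_x\|_\infty\ge\|[\Theta\omega_x]\|\ge\sup_j\,(1-1/j)\,|x_{\sigma(j)}|=\|x\|_\infty.$$
Thus $x\mapsto[\Theta\omega_x]$ is an isometric embedding of $\ell^\infty$ in $EH^n_b(G,E)$. The device of repeating coordinates to make an asymptotic isometry exact is familiar from Banach space theory; compare [Do].

### 6.2 The cases (a)–(c)

It suffices to find a Banach $G$-module $V$ containing no copy of $\ell^1$, and a non-zero bounded equivariant map $S:V\to(E^K)^{***}$. Indeed, if $Sv\ne0$, an $\ell^1$-sequence in the convex hull of $G\cdot Sv$ would lift to an $\ell^1$-sequence in the convex hull of $Gv$.

In case (b), let $j:E\to V^*$ be the injection. Define $S:V\to(E^K)^*$ by $(Sv)(e)=j(e)(v)$. This map is non-zero because $E^K\ne0$.

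Case (a) is case (b) with $V=E^*$.

In case (c), Kakutani's theorem identifies $E^*$ isometrically with $C(\Omega)$ for a compact Hausdorff space $\Omega$. So $E^{**}$ is the space of signed Radon measures on $\Omega$. By the Banach–Stone theorem, each element of $G$ acts on $C(\Omega)$ by a homeomorphism of $\Omega$ followed by multiplication by a continuous sign.

The functionals $\lambda_w(\mu)=\mu(\{w\})$, for $w\in\Omega$, are therefore permuted up to sign. Their closed span $V\subset E^{***}$ is an invariant copy of $c_0(\Omega)$, with $\Omega$ regarded as a discrete set. It contains no copy of $\ell^1$.

Let $\iota:E^K\to E$ be the inclusion, and put $S=\iota^{***}|_V$. The operator $P=|K|^{-1}\sum_{k\in K}k$ on $E$ is non-zero, so $P^{**}\delta_w\ne0$ for some $w\in\Omega$. This measure is finitely supported, so $P^{***}\lambda_{w'}\ne0$ for some $w'$. Since $P$ factors through $\iota$, it follows that $S\ne0$. This completes the proof of Theorem A. ∎

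### 6.3 Proof of Corollary B

By Theorem A, it suffices to embed $\mathcal D(A)\oplus_\infty\mathcal D(B)$ and $H^2_b(\Lambda,\mathbb R)$ isometrically in $\ell^\infty$. The last assertion then follows by taking $\Lambda=G$. We use inhomogeneous cochains.

The first space embeds in $\ell^\infty(A^2\sqcup B^2)$ by $(f_A,f_B)\mapsto(\delta f_A,\delta f_B)$.

For the second, the cocycles form a weak\*-closed subspace of $\ell^\infty(\Lambda^2)$. The map $\delta:\ell^\infty(\Lambda)\to\ell^\infty(\Lambda^2)$ is an adjoint operator. It is bounded below, because $2|f(g)|\le|f(g^2)|+\|\delta f\|_\infty$. By the closed range theorem its range is weak\*-closed. So $H^2_b(\Lambda,\mathbb R)$ is isometrically the dual of a separable Banach space. Evaluation on a dense sequence in the unit ball of that space gives the embedding. ∎

## 7. Defect and stable commutator length

The next result answers Question 3. The proof adapts Bavard's surface argument [Ba].

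**Theorem E.** *Let $\psi$ be a homogeneous quasimorphism on any group $\Lambda$. Then $\|[\delta\psi]\|=D(\psi)/2$, and some quasimorphism at bounded distance from $\psi$ has defect $D(\psi)/2$.*

*Proof.* Put $D=D(\psi)$. The lower bound $\|[\delta\psi]\|\ge D/2$ follows from (F4).

Let $C_*$ be the real inhomogeneous bar complex of $\Lambda$. We claim that
$$|\psi(\partial z)|\le\tfrac12D\,\|z\|_1+\tfrac32D\,\|\partial z\|_1\qquad(z\in C_2).\tag{6}$$
By scaling and continuity, we may assume that $z$ has integer coefficients. Take $\|z\|_1$ oriented triangles representing $z$, and glue cancelling sides in pairs. The result is a compact oriented surface with $\|\partial z\|_1$ boundary edges, mapping to the classifying space of $\Lambda$.

Consider a component with $N$ triangles, $e\ge1$ boundary edges, $v$ vertices, genus $\gamma$ and $k$ boundary circles. Its Euler characteristic gives
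$$2\gamma-2+k=\frac{3N+e}2-v-N\le\frac{N+e}2.$$
Let $w_1,\dots,w_k\in\Lambda$ be the elements read along the boundary circles. A product of conjugates of the $w_i$ is a product of $\gamma$ commutators. The map $\psi$ is odd and conjugation invariant, and it is bounded by $D$ on commutators. Therefore
$$\Big|\sum_i\psi(w_i)\Big|\le D\max\{0,2\gamma-2+k\}\le\frac{D(N+e)}2.$$
The sum of $\psi$ over the oriented boundary edges differs from $\sum_i\psi(w_i)$ by at most $eD$. Summing over components proves (6).

Give $C_2\oplus C_1$ the seminorm $\frac12D\|z\|_1+\frac32D\|w\|_1$. By (6) and the Hahn–Banach theorem, the functional $(z,\partial z)\mapsto\psi(\partial z)$ has an extension to $C_2\oplus C_1$ that is dominated by this seminorm. This means that $\delta\psi=\omega+\delta\beta$ with $\|\omega\|_\infty\le D/2$ and $\beta$ bounded. Hence $D(\psi-\beta)\le D/2$. ∎

**Corollary F.** *Every acylindrically hyperbolic group $G$ has a free subgroup $H$ of countably infinite rank such that $\mathrm{scl}_G(h)=\mathrm{scl}_H(h)$ for all $h\in[H,H]$.*

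*Proof.* Homomorphisms do not increase scl, and free subgroups of $G/K$ lift to $G$. So we may assume that $K=1$, and we need only prove $\mathrm{scl}_G\ge\mathrm{scl}_H$. Take $H$ as in Section 4.

Let $\psi$ be a homogeneous quasimorphism on $H$. By Theorem E and alternation, there is an odd quasimorphism $f$ at bounded distance from $\psi$ with $D(f)\le D(\psi)/2$. Subtract a homomorphism so that $f$ vanishes on the basis of $H$.

By Section 4, $\Theta f$ extends $f$ to $G$ with the same defect. Its homogenization agrees with $\psi$ on $[H,H]$ and has defect at most $D(\psi)$. The result now follows from the formula for scl in (F4). ∎

## 8. Limits on the coefficients

Some hypothesis on $E$ is needed in Theorem A. The group $H^2_b(F_2,E)$ vanishes for the dual module $E=\ell^\infty(F_2)$ and for the separable module $E=c_0(F_2)$ [BBF, §3]. So neither word in "separable dual" can be dropped.

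Both of these modules contain $c_0$. The next example shows that excluding $c_0$ is not enough. It also shows that case (c) fails for spaces that are merely isomorphic to an $L^1$-space.

**Proposition 8.1.** *Every countable group $G$ has a Banach module $E$, isomorphic as a Banach space to some $\ell^1(I)$, with $E^G\ne0$ and $H^2_b(G,E)=0$.*

*Proof.* We construct increasing sets $I_\alpha$, for $\alpha\le\omega_1$, and compatible actions of $G$ on $\ell^1(I_\alpha)$ by operators of norm at most $3$. Start with the trivial module $\mathbb R$, and take unions of index sets at limit ordinals.

At a successor step, consider all inhomogeneous cocycles $\omega:G^2\to\ell^1(I_\alpha)$ with $\|\omega\|_\infty\le1$ and $\omega(g,1)=\omega(1,g)=0$. For each of them, adjoin basis vectors $e_{\omega,h}$ for $h\ne1$, and put $e_{\omega,1}=0$. Define
$$g\,e_{\omega,h}=e_{\omega,gh}-e_{\omega,g}+\omega(g,h).$$
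The cocycle identity says that this defines an action. Each basis vector is sent to a vector of norm at most $3$. By construction, $\omega$ is the coboundary of the bounded map $h\mapsto e_{\omega,h}$.

Let $E=\ell^1(I_{\omega_1})$, with the equivalent invariant norm $\sup_g\|gv\|_1$. Every class in $H^2_b(G,E)$ has a normalized representative. This takes countably many values, so it takes values in $\ell^1(I_\alpha)$ for some $\alpha<\omega_1$. After scaling, it is one of the cocycles made into a bounded coboundary at step $\alpha+1$. ∎
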